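# No Critical Disorder in the Mean-Field Dirty Crossover: Fidelity Susceptibility and Density of States

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the BCS–BEC crossover in a random potential within the fully inhomogeneous Bogoliubov–de Gennes theory. The contact interaction and the white noise are regularized on a cubic lattice of arbitrary spacing. Weak-disorder calculations of the fidelity susceptibility have been extrapolated to suggest a quantum phase transition at a finite disorder strength. We prove that the mean-field theory has no such transition. For every attraction, filling and disorder strength, the fidelity susceptibility per site converges almost surely to a finite, nonrandom limit. This limit and the energy density are infinitely differentiable in all three parameters. No spectral gap is assumed. We also prove that the integrated density of states vanishes faster than any power at zero energy.

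## 1. Introduction

An attractive Fermi gas passes smoothly from a BCS superfluid to a condensate of molecules as its scattering length $a$ is tuned. It is natural to ask how much of this smoothness survives in a random potential. The systematic treatments of the dirty crossover expand in the disorder about the uniform state [1–3], so they cannot reach strong disorder.

The fidelity susceptibility (FS) measures how fast a ground state changes with a parameter, and it detects a quantum phase transition (QPT) without reference to an order parameter [4]. In the clean crossover it has a smooth peak as a function of $\lambda=(k_Fa)^{-1}$ [5]. Khan, Basu and Tanatar [6] inserted a disorder-corrected gap and chemical potential into the uniform BCS wave function, for dimensionless disorder strengths $\eta\le5$. They found that the peak sharpens and becomes asymmetric. By extrapolating its skewness and kurtosis to zero, they suggested a QPT at $\eta_c$ between about 9 and 23. They left a real-space analysis at strong disorder as an open problem.

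Real-space mean-field theory has been studied heuristically and numerically. Ma and Lee [7] and Herbut [8] argued that pairing survives localization. In Herbut's effective boson model, rare "seeds" induce an exponentially small pairing field everywhere else. Bogoliubov–de Gennes (BdG) numerics show superfluid islands separated by regions of very weak pairing [9], and rare regions also control the mean-field critical temperature [10]. None of this bounds the FS. A positive order parameter does not exclude singularities, and rare regions are known to affect the FS strongly in random spin chains [11]. I know of no earlier volume-independent bound on the FS of the disordered BdG state.

In this article I carry out the real-space analysis and prove that **the FS of the self-consistent state is finite, self-averaging and infinitely differentiable at every disorder strength**. The proof has two main steps. A Ward identity turns the linearized gap equation into a signed graph Laplacian, whose inverse is controlled by negative moments of the local gap. All these moments are finite, because the gap decays roughly exponentially with the distance $R$ from a seed, while a seedless region of size $R$ has probability $e^{-cR^3}$.

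Section 2 sets up the model and proves the necessary estimates. Section 3 contains the theorems on the FS and the density of states (DOS), with a discussion of their scope. Section 4 concludes.

## 2. Formalism

### Disorder in the Mean-field Approximation

Both the contact interaction and the white noise of Ref. [6] need a short-distance cutoff. We use the standard lattice regularization [12], with any spacing $\ell>0$. On $\Lambda=\{1,\dots,L\}^3$ with open boundaries, let

$$h=K+wv-\mu .$$

Here $K\ge0$ has diagonal entries $6t$ and nearest-neighbor entries $-t$, with $t=1/(2m\ell^2)$. Its bulk dispersion is $\epsilon_k=2t\sum_i(1-\cos k_i)$. The site potentials $v_x$, $x\in\mathbb Z^3$, are independent and identically distributed, with $\mathbb E\,e^{c|v_x|}<\infty$ for some $c>0$. The on-site attraction $g>0$ is related to $a$ by

$$\frac1g=I(0)-\frac{m\ell^3}{4\pi a},\qquad I(u)=\int_{[-\pi,\pi]^3}\frac{d^3k}{(2\pi)^3}\frac1{2|\epsilon_k-u|}.\tag{1}$$

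White noise corresponds to standard Gaussian $v_x$. With $n\in(0,2)$ particles per site, the parameters of Ref. [6] are then $k_F=(3\pi^2n)^{1/3}/\ell$ and $\eta=m^2\ell^3w^2/k_F$.

Write $\theta=(g,\mu,w)$. The *paired region* is

$$\mathcal P=\{\theta:\ gI(\mu-wv_0)>1\text{ for some }v_0\text{ in the support of }v_x\}.$$

It is open, because $I$ is lower semicontinuous. The function $I$ is infinite inside the band and decreases away from it. Hence $\{u:gI(u)>1\}=(-b,12t+b)$ for some $b\ge0$ with $gI(-b)\le1$. For Gaussian disorder with $w\ne0$, every $g>0$ and every $\mu$ is allowed.

A mean-field state is a matrix $P$ in Nambu space, and its grand-canonical energy is $\mathcal E(P)$:

$$0\le P=\begin{pmatrix}\rho_1&\alpha\\ \alpha^\dagger&1-\rho_2\end{pmatrix}\le1,\qquad \mathcal E(P)=\operatorname{Tr}h(\rho_1+\rho_2)-g\sum_x|\alpha_{xx}|^2 .\tag{2}$$

As in Ref. [6], there is no Hartree term. Nothing is assumed about the spatial form or the phases of $P$.

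We identify functions on $\Lambda$ with diagonal matrices. For a field $\Delta_x>0$, let $H=h\tau_3-\Delta\tau_1$, where the $\tau_i$ are Pauli matrices, and let $P(\Delta)$ be its negative spectral projector. The gap equation is

$$\Delta_x=g\,\alpha_{xx}(\Delta).\tag{3}$$

**Lemma 1.** *Let $\Delta>0$. Then $H$ is invertible. In $P(\Delta)$, the matrix $\rho_1=\rho_2=\rho$ is real symmetric and $\alpha=(\rho-\rho^2)^{1/2}>0$. There is a real symmetric $W>0$ with*

$$h=W-W\rho-\rho W,\qquad \Delta=W\alpha+\alpha W.\tag{4}$$

*Each of $H$ and $W$ has at most $\#\{x:\Delta_x\le E\}$ eigenvalues in $(0,E]$.*

*Proof.* Put $D=h+i\Delta$. It is invertible, since $\operatorname{Im}\langle\phi,D\phi\rangle=\langle\phi,\Delta\phi\rangle>0$. A rotation of the Pauli matrices takes $H$ to $\begin{pmatrix}0&D^\dagger\\D&0\end{pmatrix}$, so the eigenvalues of $H$ are $\pm$ those of $|D|$.

Write $D=U|D|$. Since $D^T=D$, uniqueness of the polar decomposition gives $U^T=U$. Thus $U=(1-2\rho)+2i\alpha$, where $\rho,\alpha$ are commuting real symmetric matrices and $\alpha^2=\rho-\rho^2$. Rotating back gives $\operatorname{sgn}H=(1-2\rho)\tau_3-2\alpha\tau_1$, which is the stated form of $P(\Delta)$.

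In a real orthonormal eigenbasis of $U$ we have $D_{jk}=e^{i\vartheta_j}|D|_{jk}$. Since $\operatorname{Im}D_{jj}>0$, we may take $\vartheta_j\in(0,\pi)$, so $\alpha>0$. Symmetry of $D$ and Hermiticity of $|D|$ imply that $r_{jk}=e^{-i(\vartheta_j+\vartheta_k)/2}D_{jk}$ is real and symmetric. Set $W_{jk}=r_{jk}/\cos\frac{\vartheta_j-\vartheta_k}2$. Then $2D=WU+UW$, whose real and imaginary parts give (4). Testing the second equation in (4) on eigenvectors of $W$ shows that $W>0$.

On the spectral subspace $|D|\le E$ we have $\langle\phi,\Delta\phi\rangle\le\|\phi\|\|D\phi\|\le E\|\phi\|^2$. The same bound holds on the subspace $W\le E$, by (4) and $\|\alpha\|\le\frac12$. The min–max principle gives the last assertion. For $D$ this is the Fan–Hoffman inequality [13]. ∎

The next lemma identifies the ground state. It uses ideas familiar from mathematical BCS theory: positivity of the pairing matrix [14], a Perron–Frobenius argument [15], and an exact expansion about a reference state [16].

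**Lemma 2.** *Let $\Delta>0$ solve (3), and denote $P(\Delta)$ and its blocks by $P_*,\rho_*,\alpha_*$. Then every state satisfies*

$$\mathcal E(P)-\mathcal E(P_*)\ge\operatorname{Tr}W(\rho_1-\rho_*)^2+\operatorname{Tr}W(\rho_2-\rho_*)^2 .\tag{5}$$

*The minimizer is unique up to a constant phase of $\alpha$. In particular, (3) has at most one positive solution.*

*Proof.* By (4),

$$\operatorname{Tr}h\rho_i=\operatorname{Tr}W(\rho_i-\rho_*)^2-\operatorname{Tr}W\rho_*^2+\operatorname{Tr}W(\rho_i-\rho_i^2).$$

The inequality $P^2\le P$ gives $\rho_1-\rho_1^2\ge\alpha\alpha^\dagger$ and $\rho_2-\rho_2^2\ge\alpha^\dagger\alpha$. Define $\mathcal W\alpha=W\alpha+\alpha W$ and, with the Hilbert–Schmidt product,

$$Q(\alpha)=\langle\alpha,\mathcal W\alpha\rangle-g\sum_x|\alpha_{xx}|^2 .$$

Equations (3) and (4) give $Q(\alpha_*)=0$. So (5) follows once we show that $Q\ge0$.

For diagonal $f$, the diagonal of $\mathcal W^{-1}f$ is $Sf$, where $S_{xy}=\int_0^\infty[(e^{-sW})_{xy}]^2ds\ge0$. Equations (3) and (4) say that $S\Delta=\Delta/g$. Therefore

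$$\langle f,(g^{-1}-S)f\rangle=\frac12\sum_{x,y}S_{xy}\Delta_x\Delta_y\left|\frac{f_x}{\Delta_x}-\frac{f_y}{\Delta_y}\right|^2\ge0 .\tag{6}$$

Take $f_x=\alpha_{xx}$. By the Cauchy–Schwarz inequality,

$$\|f\|^4=|\langle f,\alpha\rangle|^2\le\langle f,Sf\rangle\langle\alpha,\mathcal W\alpha\rangle\le g^{-1}\|f\|^2\langle\alpha,\mathcal W\alpha\rangle .$$

Thus $Q\ge0$.

For any minimizer, all these inequalities are equalities. Then $\rho_1=\rho_2=\rho_*$, and the diagonal blocks of $P-P^2\ge0$ vanish. Hence $P^2=P$, which gives $[\alpha,\rho_*]=0$ and $\alpha\alpha^\dagger=\alpha_*^2$.

Also $Q(\alpha)=0$, so $\mathcal W\alpha=gf$ and $f=gSf$. By (6), the diagonal matrix $\Theta=gf/\Delta$ has equal entries at $x$ and $y$ whenever $W_{xy}\neq0$. It therefore commutes with $W$, and $\alpha=\Theta\alpha_*$. Since $\alpha_*$ is invertible, $\Theta$ commutes with $\rho_*$, and by (4) with $h$. The lattice is connected, so $\Theta$ is a constant, of modulus one. ∎

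### Fidelity Susceptibility

The ground state $\Psi$ is a Slater determinant in Nambu space, which we take real with $\Delta>0$. For such a state, $\|\partial\Psi\|^2=\frac12\operatorname{Tr}(\partial P)^2$. We therefore define

$$\chi^L_{ij}(\theta)=\frac1{|\Lambda|}\operatorname{Tr}\left(\partial_i\rho\,\partial_j\rho+\partial_i\alpha\,\partial_j\alpha\right).\tag{7}$$

The derivatives are with respect to $\theta_i$ and include the self-consistent change of $\Delta$. Along a curve $\theta(\lambda)$, the FS per site is $\sum_{ij}\chi^L_{ij}\dot\theta_i\dot\theta_j$. For a uniform state this is the expression of Refs. [5,6], multiplied by $\ell^3$.

To control these derivatives we use the resolvent. The symmetries $H^T=H=\bar H$ and $\tau_2H\tau_2=-H$ give

$$\mathcal G=(H-i\omega)^{-1}=\begin{pmatrix}G&-F\\-\bar F&-\bar G\end{pmatrix},\qquad G^T=G,\quad F^\dagger=F,$$

where a bar denotes entrywise conjugation. Moreover,

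$$P(\Delta)=\frac12-\text{p.v.}\!\int\frac{d\omega}{2\pi}\,\mathcal G,\qquad \alpha=\int\frac{d\omega}{2\pi}\,F .\tag{8}$$

Define the symmetric, entrywise nonnegative matrices

$$A_{xy}=\int\frac{d\omega}{2\pi}|G_{xy}|^2,\qquad B_{xy}=\int\frac{d\omega}{2\pi}|F_{xy}|^2 .$$

Below, $c$ and $C$ are positive constants independent of $L$ and locally uniform in $\theta$.

**Lemma 3.** *For $0<\Delta\le g$,*

$$\alpha_{xx}=\sum_y(A_{xy}+B_{xy})\Delta_y,\qquad \frac{\partial\alpha_{xx}}{\partial\Delta_y}=A_{xy}-B_{xy}.\tag{9}$$

*For every site $x$ and each neighbor $y$,*

$$A_{xy}\ge\frac c{(1+|v_x|)^3(1+|v_y|)^3},\qquad B_{xx}\ge\frac{c\,\Delta_x^2}{(1+|v_x|)^3}.\tag{10}$$

*Proof.* Take the upper right blocks of $[\tau_3,\mathcal G]=-\mathcal G[\tau_3,H]\mathcal G$ and of $\delta\mathcal G=\mathcal G\,\delta\Delta\,\tau_1\mathcal G$. They read

$$F=G\Delta\bar G+F\Delta F,\qquad \delta F=G\,\delta\Delta\,\bar G-F\,\delta\Delta\,F .$$

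The first is the Ward identity for particle number. Integrating their diagonals gives (9).

The columns of $H$ at $x$ have norm at most $s_x=C(1+|v_x|)$. We use $\|\mathcal G\|\le1/|\omega|$ and the identities

$$\mathcal G=\frac i\omega+\frac{\mathcal GH}{i\omega}=\frac i\omega+\frac H{\omega^2}-\frac{H\mathcal GH}{\omega^2}.$$

The second form gives $|G_{xy}|\ge t/(2\omega^2)$ for neighbors when $|\omega|\ge2s_xs_y/t$. The first gives $|G_{xx}|\ge1/(2|\omega|)$ when $|\omega|\ge2s_x$, and there the Ward identity yields $F_{xx}\ge\Delta_x/(4\omega^2)$. Squaring and integrating over these frequency ranges proves (10). ∎

The linearization of (3) is $\mathcal L=g^{-1}-A+B$. The following estimate is the central one. It needs neither a spectral gap nor any spatial decay of $A$ and $B$.

**Lemma 4.** *Let $\Delta>0$ solve (3), and put $\sigma_x=2\Delta_x^2B_{xx}$. If $\mathcal Lf=r$ with $f$ real, and $u=f/\Delta$, then for every even $p\ge2$,*

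$$\sum_x\sigma_xu_x^p\le\sum_x\sigma_x^{1-p}(\Delta_xr_x)^p .\tag{11}$$

*In particular, $\mathcal L$ is invertible.*

*Proof.* By (3) and (9), $\Delta_x/g=\sum_y(A_{xy}+B_{xy})\Delta_y$. The equation $\mathcal Lf=r$ therefore takes the form of a signed Laplacian:

$$\sum_y\Delta_x\Delta_y\left[A_{xy}(u_x-u_y)+B_{xy}(u_x+u_y)\right]=\Delta_xr_x .$$

Multiply by $u_x^{p-1}$, sum over $x$ and symmetrize. The left side becomes

$$\frac12\sum_{x,y}\Delta_x\Delta_y\left[A_{xy}(u_x-u_y)(u_x^{p-1}-u_y^{p-1})+B_{xy}(u_x+u_y)(u_x^{p-1}+u_y^{p-1})\right].$$

Every term is nonnegative, because $p-1$ is odd. Keeping only the terms with $x=y$ gives $\sum_x\sigma_xu_x^p\le\sum_x\Delta_x|r_x||u_x|^{p-1}$. Hölder's inequality now gives (11). ∎

### Lower Bound on the Local Gap

We now make the seed picture of Ref. [8] quantitative for the fermionic theory. Fix $\theta_0=(g_0,\mu_0,w_0)\in\mathcal P$, and choose $v_0$ in the support with $g_0I(\mu_0-w_0v_0)>1$. Call $\Delta$ a *supersolution* if $0<\Delta_x\le g$ and $\Delta_x\ge g\alpha_{xx}(\Delta)$ for all $x$.

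**Lemma 5.** *There are $\varepsilon\in(0,1)$ and an integer $r$ with the following property. Suppose that $|\theta-\theta_0|<\varepsilon$, and that $|v_x-v_0|\le\varepsilon$ on a cube $z+[-r,r]^3\subset\Lambda$. Then every supersolution is at least $\varepsilon$ somewhere in that cube, whatever the potential outside it.*

*Proof.* Otherwise there are counterexamples with $\varepsilon=1/j$ and $r=j$ for all large $j$. Center them at the origin and extend their Hamiltonians $H_j$ by zero to $\mathbb Z^3$. On finitely supported vectors, $H_j$ converges to the bounded operator $h_0\tau_3$, where $h_0=K+w_0v_0-\mu_0$. This implies strong resolvent convergence. Hence $G_{xy}\to(h_0-i\omega)^{-1}_{xy}$ for each $\omega\ne0$.

By (9), a supersolution obeys $gA\Delta\le\Delta$ entrywise, so the Schur test gives $\|A\|\le1/g$. Put $A^0_{xy}=\int\frac{d\omega}{2\pi}|(h_0-i\omega)^{-1}_{xy}|^2$. Fatou's lemma gives $\langle f,A^0f\rangle\le\|f\|^2/g_0$ for every finitely supported $f\ge0$. Taking indicators of growing cubes, we obtain

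$$\frac1{g_0}\ge\sum_yA^0_{0y}=I(\mu_0-w_0v_0).$$

This contradicts the choice of $v_0$. ∎

We call a cube as in Lemma 5 a *seed*. Let $\mathcal K$ be an open ball about $\theta_0$, of radius at most $\varepsilon$, whose closure lies in $\mathcal P$.

**Lemma 6.** *There is a stationary ergodic random field $\xi_x>0$ such that, for small $E$,*

$$\mathbb P(\xi_0\le E)\le\exp\left[-c\left(\frac{\ln(1/E)}{\ln\ln(1/E)}\right)^3\right].\tag{12}$$

*Almost surely, for all large $L$ and all $\theta\in\mathcal K$, Eq. (3) has a solution with $\Delta_x\ge\xi_x$ throughout $\Lambda$.*

*Proof.* Let $R_x$ be the least $R$ such that each of the eight cubes of $R^3$ sites with a corner at $x$ contains a seed. Disjoint cubes are seeds independently, with positive probability. Therefore

$$\mathbb P(R_x>R)\le Ce^{-cR^3}.$$

By the Borel–Cantelli lemma, almost surely $\max_{x\in\Lambda}R_x\le L/2$ for all large $L$. For each $x\in\Lambda$, one of its eight cubes of side $R_x$ then lies in $\Lambda$.

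Consider any supersolution. By Lemma 5, a path of at most $3R_x$ steps within that cube joins $x$ to a site where $\Delta\ge\varepsilon$. Put $M_x=1+\max_{|y-x|_\infty\le R_x}|v_y|$. By (9) and (10), consecutive sites of the path satisfy $\Delta_y\ge gA_{yy'}\Delta_{y'}\ge(C_0M_x)^{-6}\Delta_{y'}$ with a constant $C_0\ge1$. Thus

$$\Delta_x\ge\xi_x:=\varepsilon\,(C_0M_x)^{-18R_x}.$$

For $0<s\le g/2$, the continuous map $\Delta_x\mapsto s+g\alpha_{xx}(\Delta)$ sends $[s,g]^\Lambda$ into itself. By Brouwer's theorem it has a fixed point, which is a supersolution. The bound $\Delta\ge\xi$ is independent of $s$, so a subsequential limit as $s\to0$ solves (3).

To prove (12), put $T=\ln(1/E)$ and $R=\lfloor T/(90\ln T)\rfloor$. Suppose that $R_0\le R$ and that $1+|v_y|\le T^4$ for $|y|_\infty\le R$. Then $\xi_0\ge\varepsilon e^{-0.9T}>E$ for large $T$. The probability that one of these two conditions fails is at most $Ce^{-cR^3}+CR^3e^{-cT^4}$. ∎

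## 3. Results and Discussion

### FS with Disorder

Let $e_L=|\Lambda|^{-1}\min\mathcal E$.

**Theorem 1.** *Almost surely, the following statements hold.*

1. *On each compact subset of $\mathcal P$ and for all large $L$, the ground state is unique up to a constant phase. In the gauge $\Delta>0$ it is real-analytic in $\theta$.*
2. *As $L\to\infty$, the functions $e_L$ and $\chi^L_{ij}$ converge to nonrandom functions $e,\chi_{ij}\in C^\infty(\mathcal P)$. The convergence is locally uniform, together with derivatives of every order.*

*Proof.* Countably many balls $\mathcal K$ cover $\mathcal P$, so it suffices to work in one. Lemmas 6 and 2 give existence and uniqueness. Lemma 4 and the analytic implicit function theorem give analyticity. This proves part 1. In the rest of the proof, constants may depend on the realization of $v$.

*Step 1: uniform norms.* Use the normalized Schatten norms $\|X\|_p=(|\Lambda|^{-1}\operatorname{Tr}|X|^p)^{1/p}$. Call a family of matrices *tame* if, for each finite $p\ge1$, this norm is bounded uniformly in $\theta\in\mathcal K$ and in large $L$. Sums and products of tame families are tame, by Hölder's inequality. Blocks and diagonals of tame families are also tame.

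By (12), $\xi_0^{-1}$ has moments of all orders. The pointwise ergodic theorem on cubes then shows that, almost surely, $v$ and $\Delta^{-1}$ are tame. By Lemma 1, so are $H^{-1}$ and $W^{-1}$. By (10), so is $\sigma^{-1}$.

If $r$ is a tame diagonal family, then so is $f=\mathcal L^{-1}r$. Indeed, $|f|\le g|u|$, and (11) gives

$$\Big(\sum_x|u_x|^{p/2}\Big)^2\le\sum_x\sigma_x^{-1}\;\sum_x\sigma_x^{1-p}(\Delta_xr_x)^p$$

for every even $p$.

*Step 2: all derivatives are tame.* Let $J\neq0$ be a multi-index. By (8), $\partial^JP$ is a finite linear combination of integrals

$$\int d\omega\;\mathcal G\,(\partial^{J_1}H)\,\mathcal G\cdots(\partial^{J_k}H)\,\mathcal G,\qquad J_1+\dots+J_k=J,\quad J_i\ne0.\tag{13}$$

We have $\|\mathcal G\|_p\le\min(\|H^{-1}\|_p,\,2/|\omega|)$, and each integrand contains at least two factors $\mathcal G$. So (13) is tame whenever the derivatives of $H$ in it are tame. All derivatives of $h$ are tame.

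Assume that the derivatives of $\Delta$ of order less than $|J|$ are tame, and apply $\partial^J$ to $\Delta_x/g=\alpha_{xx}$. On the right, $\partial^J\Delta$ occurs only in the term $k=1$, where by (9) it contributes $(A-B)\partial^J\Delta$. Hence $\mathcal L\,\partial^J\Delta$ is tame. By Step 1, $\partial^J\Delta$ is tame, and then so is $\partial^JP$. By induction this holds for every $J$.

Consequently, every derivative of $e_L=|\Lambda|^{-1}(2\operatorname{Tr}h\rho-\sum_x\Delta_x^2/g)$ is bounded uniformly in $L$. The same is true of

$$\Phi_L(\theta,\theta')=|\Lambda|^{-1}\operatorname{Tr}\left[\rho(\theta)\rho(\theta')+\alpha(\theta)\alpha(\theta')\right].$$

Note that $\chi^L_{ij}=\partial_{\theta_i}\partial_{\theta'_j}\Phi_L$ at $\theta'=\theta$.

*Step 3: the thermodynamic limit.* Fix $\theta,\theta'$ and an integer $M$. Partition $\Lambda$ into cubes of side $M$ from a fixed grid and $O(ML^2)$ leftover single sites. Deleting the hopping between different parts changes $\mathcal E(P)$ by at most $C|\Lambda|\delta$, uniformly in $P$, where $\delta=1/M+M/L$.

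The decoupled functional depends only on the restrictions of $P$ to the parts. It is therefore minimized by a direct sum $P^M$ of minimizers of the parts. We choose these by the same measurable rule in each cube. Then $\mathcal E(P^M)-\min\mathcal E\le C|\Lambda|\delta$. By (5) and the Cauchy–Schwarz inequality,

$$\|\rho_1^M-\rho\|_1^2\le\|W^{-1}\|_1\,|\Lambda|^{-1}\operatorname{Tr}W(\rho_1^M-\rho)^2\le C\delta .$$

Put $\tilde\alpha^M=[\rho_1^M-(\rho_1^M)^2]^{1/2}$. The Powers–Størmer inequality [17] states that $\|X^{1/2}-Y^{1/2}\|_2^2\le\|X-Y\|_1$ for $X,Y\ge0$. It gives $\|\tilde\alpha^M-\alpha\|_2^2\le3\|\rho_1^M-\rho\|_1$.

Replacing $(\rho,\alpha)$ by $(\rho_1^M,\tilde\alpha^M)$ thus changes $\Phi_L$ by at most $C\delta^{1/4}$. Up to $O(M/L)$, the new expression is an average of bounded, independent, identically distributed variables, one for each cube. By the strong law of large numbers it converges to a constant $\varphi_M$. So

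$$\limsup_{L\to\infty}|\Phi_L-\varphi_M|\le CM^{-1/4}.$$

Hence $(\varphi_M)$ is a Cauchy sequence, and $\Phi_L$ converges to its nonrandom limit. The same decoupling shows that $e_L$ has a nonrandom limit. There the leftover sites contribute $o(1)$, because $v$ is tame.

These convergences hold almost surely on a countable dense set of parameters. Step 2 and the Arzelà–Ascoli theorem upgrade them to locally uniform convergence of all derivatives. ∎

The crossover is usually followed at fixed density. The next theorem shows that this covers the whole parameter space.

**Theorem 2.** *Suppose that the support of $v_x$ is an interval, as for Gaussian or box disorder. For every $g>0$, $n\in(0,2)$ and $w\in\mathbb R$, there is a unique $\mu$ with $(g,\mu,w)\in\mathcal P$ at which the limiting filling is $n$. At fixed filling, the FS with respect to $\lambda$ or $w$ converges almost surely, locally uniformly with all derivatives. Its limit is a nonrandom $C^\infty$ function on*

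$$\{(g,n,w):\ g>0,\ 0<n<2,\ w\in\mathbb R\}.$$

*The limiting energy density and chemical potential are $C^\infty$ on the same set.*

*Proof.* The filling is $n_L=2|\Lambda|^{-1}\operatorname{Tr}\rho=-\partial_\mu e_L$, and $e_L$ is concave in $\mu$. We first show that the compressibility is strictly positive.

Freeze $\Delta$ at its self-consistent value and vary $\mu$. The function $\operatorname{Tr}h-\frac12\operatorname{Tr}|H|+\sum_x\Delta_x^2/g$ lies above $|\Lambda|e_L$ and touches it at the given $\mu$. Let $|j\pm\rangle$ be the eigenvectors of $H$, with eigenvalues $\pm E_j$, and put $T_{jk}=|\langle j+|\tau_3|k-\rangle|^2$. Then

$$\sum_{j,k}T_{jk}=4\operatorname{Tr}\alpha^2,\qquad \sum_{j,k}T_{jk}(E_j+E_k)\le\operatorname{Tr}|H| .$$

Second-order perturbation theory and the Cauchy–Schwarz inequality give

$$\partial_\mu n_L\ge\frac2{|\Lambda|}\sum_{j,k}\frac{T_{jk}}{E_j+E_k}\ge\frac{32(\operatorname{Tr}\alpha^2)^2}{|\Lambda|\operatorname{Tr}|H|}\ge c>0 .$$

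The last step uses $\operatorname{Tr}\alpha^2\ge\sum_x\Delta_x^2/g^2$ and the tameness of $\Delta^{-1}$ and $H$. Thus $\partial_\mu n>0$ on $\mathcal P$.

For fixed $(g,w)$, the allowed chemical potentials form an interval $(\mu_-,\mu_+)$, with $\mu_-=\inf(wv_0)-b$ and the infimum taken over the support. We show that $n\to0$ as $\mu\downarrow\mu_-$.

If $\mu_-=-\infty$, use $-2\,\mathbb E(\mu-wv_x)_+-g/4\le e(\mu)\le0$. Concavity then gives $n(\mu)\le-2e(\mu/2)/|\mu|\to0$.

If $\mu_-$ is finite, put $d=\mu-\mu_-$, so that $h\ge K+b-d$. For each total momentum $q$,

$$\int\frac{d^3k}{(2\pi)^3}\frac1{\epsilon_k+\epsilon_{q-k}+2b}\le I(-b)\le\frac1g ,$$

because $4/(x+y)\le1/x+1/y$. Extend $\alpha$ by zero and apply the Cauchy–Schwarz inequality in momentum space. This gives $g\sum_x\alpha_{xx}^2\le2\operatorname{Tr}(K+b)\alpha^2$. Comparison with the vacuum and $\alpha^2=\rho-\rho^2$ now yield

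$$0\ge\min\mathcal E\ge2\operatorname{Tr}(K+b)\rho^2-2d\operatorname{Tr}\rho .$$

Hence $\operatorname{Tr}(K+d)\rho^2\le2d\operatorname{Tr}\rho$. Since $(\operatorname{Tr}\rho)^2\le\operatorname{Tr}(K+d)^{-1}\,\operatorname{Tr}(K+d)\rho^2$, we obtain

$$n\le4\int\frac{d^3k}{(2\pi)^3}\frac d{\epsilon_k+d}\longrightarrow0\qquad(d\to0).$$

The particle–hole transformation maps $(\mu,w,n)$ to $(12t-\mu,-w,2-n)$, so $n\to2$ as $\mu\uparrow\mu_+$.

Thus $\mu\mapsto n$ is a diffeomorphism onto $(0,2)$. By Theorem 1 and the implicit function theorem, the finite-volume chemical potentials $\mu_L(g,n,w)$ converge with all derivatives. Equation (1) and the chain rule in (7) finish the proof. ∎

For white noise, the limiting FS with respect to $\lambda$ is even in $w$. A smooth even function of $w$ is a smooth function of $w^2$ [18]. This answers the question of Ref. [6] directly.

**Corollary.** *For Gaussian disorder and any filling, $\chi(\lambda,\eta)$ is finite and $C^\infty$ for all $\eta\in[0,\infty)$ and all $\lambda$ with $g>0$. On any compact interval of such $\lambda$ where $\chi$ is not identically zero, the skewness and kurtosis of its normalized line shape are $C^\infty$ in $\eta$.*

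The skewness and kurtosis may still change sign. Such a sign change is not accompanied by a singularity in the FS, in the energy, or in any of their derivatives.

### DOS with Disorder

Let $\mathcal N_L(E)$ be the number of quasiparticle levels in $(0,E]$, divided by $|\Lambda|$.

**Theorem 3.** *For each $\theta\in\mathcal P$ there are $c,E_0>0$ such that, almost surely, for all $0<E<E_0$,*

$$\limsup_{L\to\infty}\mathcal N_L(E)\le\limsup_{L\to\infty}\frac{\#\{x:\Delta_x\le E\}}{|\Lambda|}\le\exp\left[-c\left(\frac{\ln(1/E)}{\ln\ln(1/E)}\right)^3\right].$$

*The constants are locally uniform in $\theta$.*

*Proof.* The first inequality is Lemma 1. For rational $E$, the second follows from $\Delta\ge\xi$, the ergodic theorem and (12). It extends to all $E$ by monotonicity and the continuity of the bound. ∎

Disorder may therefore lower the spectral gap, as found near unitarity in Ref. [6]. It cannot produce a finite DOS at zero energy, or even a power-law pseudogap. The theorem does not assert a hard gap.

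### Discussion

Theorems 1 and 2 concern the actual inhomogeneous ground state, with the disorder treated to all orders. They exclude mean-field transitions of every finite order and any divergence of the FS per site. This includes the range $9\lesssim\eta\lesssim23$ proposed in Ref. [6], on the BCS side, at unitarity and on the BEC side.

The dimension enters through a competition in Lemma 6. A site at distance $R$ from the seeds may have a gap as small as $e^{-CR\ln R}$, and the bound on each derivative involves only a finite power of its inverse. The probability $e^{-cR^3}$ of such a site outweighs every one of these powers.

Thermodynamic limits of disordered mean-field models were established earlier for reduced Hartree–Fock theory [19], and hidden convexity has recently been used to prove uniqueness and continuity in Eliashberg theory [20]. The new ingredient here is the estimate (11). Combined with (12), it controls responses of every order without a gap.

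The results have three limits.

- They hold for every lattice spacing, however small, but the constants depend on the spacing and are not explicit. I do not prove estimates uniform as $\ell\to0$.
- They give infinite differentiability, not analyticity. Essential singularities of Griffiths type are not excluded.
- They concern the functional (2), which has no Hartree term and no quantum phase fluctuations. Phase fluctuations are expected to drive the real gas into an insulator at strong disorder [7–9]. The theorems show that the FS of this mean-field theory has no singularity that could locate that transition.

## 4. Conclusion

In the lattice-regularized BdG theory of the dirty crossover, the fidelity susceptibility is finite, self-averaging and infinitely differentiable at every coupling, filling and disorder strength. The equation of state is equally smooth, and low-energy quasiparticles are rarer than any power of the energy. The changing line shape seen at weak disorder therefore does not lead to a mean-field quantum phase transition. A calculation of the critical disorder must go beyond this theory.
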